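\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}

\title{\bf Conserved Charges and Virasoro Constraints\\ of $\Phi^4$ Matrix Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grosse and Sako showed that the partition function of the Hermitian $\Phi^4$ matrix model with kinetic term $\Tr(E\Phi^2)$ gives a zero-energy solution for $N$ harmonic oscillators. We find all the commuting charges that annihilate this solution, and we extend the Schr\"odinger equation to a family of Virasoro constraints. The first two constraints determine the partition function, up to a constant, among symmetric holomorphic functions of polynomial growth. These results hold for every $N$, every Dyson index $\beta>0$ and every confining even polynomial potential. For the $\Phi^4$ potential the symmetric analytic solutions of the constraints form a space of dimension $2^N$, and only the multiples of the partition function are bounded for positive $E$.
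\end{abstract}

\section{Introduction}\label{sect1}

Fix $N\ge1$, a matrix $E=\mathrm{diag}(E_1,\dots,E_N)$ with positive entries, and a real polynomial $W$ with $W(0)=0$ and positive leading coefficient. Our subject is the action
\begin{align}
S=N\Tr\{E\Phi^2+W(\Phi^2)\},
\end{align}
where $\Phi$ is a real symmetric, Hermitian or quaternion Hermitian matrix ($\beta=1,2,4$). The choice $W(y)=\frac{\eta}{4}y^2$ with $\eta>0$ is the \emph{$\Phi^4$ model}. It is the quartic analogue of the Kontsevich model \cite{Kon} and comes from field theory on Moyal space \cite{GW}. Put $\Delta(x)=\prod_{i<j}(x_j-x_i)$ and $x^2=(x_1^2,\dots,x_N^2)$. Up to a constant, $\int d\Phi\,e^{-S}$ equals
\begin{align}\label{Zdef}
Z(E)=\int_{\R^N}dx\,|\Delta(x)|^{\beta}\,e^{-N\sum_iW(x_i^2)}\,J_N(-NE,x^2),
\end{align}
where the angular integral $J_N$ is the multivariate Bessel function \cite{GK}, recalled in Section \ref{sect2}. We use (\ref{Zdef}) as the definition for all $\beta>0$, and we write $k=\beta/2$.

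For the Hermitian $\Phi^4$ model, Grosse and Sako \cite{GS} proved that
\begin{align}\label{GSthm}
\sum_{i=1}^Nh_i\,\Psi=0,\qquad
h_i=-\frac{\eta}{N}\frac{\partial^2}{\partial E_i^2}+\frac{N}{\eta}E_i^2,\qquad
\Psi=e^{-\frac{N}{2\eta}\sum_iE_i^2}\Delta(E)Z(E).
\end{align}
With Kanomata and Wulkenhaar they found the corresponding Calogero-Moser equation for $\beta=1$ \cite{GKSW1}. In \cite{GKSW1,GKSW2} the Virasoro generators of \cite{BV} are shown to map $\Psi$ to other eigenfunctions. Those relations hold for every zero-energy solution, so they do not single out $\Psi$. In other directions, for $\beta=2$ the partition function is a BKP $\tau$ function in the odd couplings of the potential \cite{BW}, and an all-genus solution of the $\Phi^4$ model is conjectured in \cite{HLW}.

We answer two questions left open by (\ref{GSthm}): which higher Hamiltonians annihilate $\Psi$, and which equations determine it. Let $s_{ij}$ exchange $E_i$ and $E_j$, let $\partial_i=\partial/\partial E_i$, and put
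\begin{align}
T_i=\partial_i+k\sum_{j\ne i}\frac{1}{E_i-E_j}(1-s_{ij}),\qquad X_i=E_i+W'(-T_i/N).
\end{align}
The $T_i$ are the Dunkl operators. We shall see that the $X_i$ commute. Define
\begin{align}
L_n&=\sum_iX_i^{2n+1}T_i+\frac12\sum_iX_i^{2n}+k\sum_{i<j}\frac{X_i^{2n+1}+X_j^{2n+1}}{X_i+X_j}\qquad(n\ge0),\label{Ln}\\
\Xi_i&=X_iT_i+\frac12+k\sum_{j>i}s_{ij}\qquad(1\le i\le N).
\end{align}
The fraction in (\ref{Ln}) stands for a polynomial in $X_i,X_j$. The $\Xi_i$ also commute, and we call the symmetric polynomials $P(\Xi)$ the \emph{charges}. On symmetric functions the $L_n$ and the charges act as differential operators, and $L_0=\sum_i\Xi_i$. We write $p_r$ and $e_r$ for the power sums and the elementary symmetric polynomials in $N$ variables.

\bigskip
Our main result is the following.

\begin{theorem}\label{main}
For all $N\ge1$, all $\beta>0$ and all $W$ as above, the following statements hold.
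\begin{enumerate}
\item[(i)] $L_nZ=0$ for all $n\ge0$, and $[L_m,L_n]=2(n-m)L_{m+n}$ on symmetric functions.
\item[(ii)] A symmetric polynomial $P$ satisfies $P(\Xi)Z=0$ if and only if it lies in the ideal generated by $p_1,p_3,p_5,\dots$.
\item[(iii)] Let $f$ be a symmetric holomorphic function on
${\mathcal T}=\{E\in\C^N:\mathrm{Re}\,E_i>0\text{ for all }i\}$, bounded by a polynomial in $|E|$. If $L_0f=L_1f=0$, then $f$ is a constant multiple of $Z$. For $N\ge2$, the equations in (ii), which include $L_0f=0$, have infinitely many linearly independent solutions in this class.
\item[(iv)] For the $\Phi^4$ model, the symmetric real analytic solutions of $L_0f=L_1f=L_2f=0$ on $(0,\infty)^N$ form a space of dimension exactly $2^N$. They extend to entire functions. Those of at most polynomial growth on $(0,\infty)^N$ are the constant multiples of $Z$.
\end{enumerate}
\end{theorem}

For the Hermitian $\Phi^4$ model, the charges are conjugate to the symmetric polynomials in $h_1,\dots,h_N$ (Proposition \ref{gauge}). Thus (ii) says that
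\begin{align}\label{oddh}
\sum_{i=1}^Nh_i^{2n+1}\,\Psi=0\qquad(n=0,1,2,\dots),
\end{align}
and that these generate all symmetric polynomial relations among the $h_i$ on $\Psi$. The theorem of \cite{GS} is the case $n=0$ of (\ref{oddh}), and also of (i). By (iii), adding one equation of fourth order to it characterizes the partition function.

\section{Schwinger-Dyson Equations}\label{sect2}

In this section we prove Theorem \ref{main} (i). Let $\HH$ be the algebra of operators generated by the $E_i$, the $T_i$ and the symmetric group $S_N$, and let $\one=(1,\dots,1)$. We use the following standard facts for $k>0$. See \cite{Du,EG} for the first and \cite{dJ,R1,R2} for the others.

\begin{enumerate}
\item[(D1)] The $T_i$ commute and are permuted by $S_N$. One has $[T_i,E_j]=-ks_{ij}$ for $i\ne j$, and $[T_i,E_i]=1+k\sum_{j\ne i}s_{ij}$. The monomials $E^aT^bw$ with $w\in S_N$ form a basis of $\HH$. If $p$ is a symmetric polynomial, then $[p(T),E_i]=(\partial_ip)(T)$.
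\item[(D2)] The formula $(p,q)=(\bar p(T)q)(0)$ defines a positive definite, $S_N$-invariant Hermitian form on polynomials. Different degrees are orthogonal, and $T_i$ is adjoint to $E_i$.
\item[(D3)] The Dunkl kernel $K(u,y)=K(y,u)$ is entire. It satisfies $T_i^uK=y_iK$, $K(wu,wy)=K(u,y)$, $K(cu,y)=K(u,cy)$ and $|K(u,y)|\le\sqrt{N!}\,e^{|u||y|}$. Its part $K_m$ of degree $m$ in $u$ is the reproducing kernel of (D2) in degree $m$. For real $y$, $K(u,y)$ is the average of $e^{u\cdot z}$ for a probability measure, depending only on $y$, on the convex hull of $S_Ny$.
\item[(D4)] The $T_i$ are skew-symmetric for the measure $|\Delta(E)|^\beta dE$ on $\R^N$. The Dunkl transform $\phi\mapsto\int K(i\zeta,\cdot)\phi(\zeta)|\Delta(\zeta)|^\beta d\zeta$ is a bijection of the Schwartz space.
\end{enumerate}

The Bessel function is $J_N(u,y)=\frac1{N!}\sum_{w\in S_N}K(u,wy)$. By (D3), for $y\in[0,\infty)^N$,
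\begin{align}\label{Kbound}
|K(-u,y)|\le e^{-(\min_i\mathrm{Re}\,u_i)\sum_iy_i},\qquad K(u+c\one,y)=e^{c\sum_iy_i}K(u,y),
\end{align}
and the same holds for $J_N$. We may replace $J_N$ by $K$ in (\ref{Zdef}). It follows that $Z$ and all $T^bZ$ are holomorphic and bounded on $\mathcal T$. We also note the identity
\begin{align}\label{divided}
\frac{g(E)-g(s_{ij}E)}{E_i-E_j}=\int_0^1(\partial_ig-\partial_jg)\big(\tau E+(1-\tau)s_{ij}E\big)\,d\tau .
\end{align}
It shows that on a convex symmetric set $T_ig$ is controlled by the first derivatives of $g$.

We start from the Gaussian model.

\begin{lemma}\label{gauss}
For $W=0$ and $E\in\mathcal T$, the integral (\ref{Zdef}) equals $c_0Z_0(E)$, where $c_0>0$ and
\[
Z_0(E)=\prod_iE_i^{-1/2}\prod_{i<j}(E_i+E_j)^{-k}.
\]
\end{lemma}

For $\beta=1,2,4$ this is the Gaussian integral over the entries of $\Phi$. The proof for general $\beta$ is in Appendix \ref{appA}.

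Put $\Omega=N\sum_iW(-T_i/N)$. It commutes with the $T_i$ and with $S_N$, and $[\Omega,E_i]=-W'(-T_i/N)$. So $\mathrm{ad}\,\Omega$ is locally nilpotent, and $\theta=e^{-\mathrm{ad}\,\Omega}$ is an automorphism of $\HH$ with
\[
\theta(E_i)=X_i,\qquad\theta(T_i)=T_i,\qquad\theta(w)=w .
\]
In particular the $X_i$ commute. Since $\theta$ fixes the symmetrizer $\frac1{N!}\sum_ww$, it preserves identities that hold on symmetric functions. For quadratic $W$ this is the known similarity transformation between the Sutherland and Calogero systems; see \cite{BF}.

\begin{proposition}\label{transfer}
For $A\in\HH$, we have $AZ_0=0$ if and only if $\theta(A)Z=0$.
\end{proposition}

\begin{proof}
The point is the injectivity of the Dunkl-Laplace transform (compare \cite{R3}). Let $\mathcal R$ be the space of smooth functions $g$ on $\R^N$ for which all the seminorms $\sup_{y\in[0,\infty)^N}|y^a\partial^bg(y)|$ are finite. By (\ref{divided}), the Dunkl operators $T_i^y$ act continuously on $\mathcal R$. The functional $\mu(g)=\int g(x^2)|\Delta(x)|^\beta dx$ is continuous. With $K_E(y)=K(-NE,y)$ and $\omega=N\sum_iW(y_i)$, we have $c_0Z_0=\mu(K_E)$ and $Z=\mu(e^{-\omega}K_E)$.

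By (D1), the rules $E_i^\vee=-T_i^y/N$, $T_i^\vee=-Ny_i$, $w^\vee=w^{-1}$ define an anti-homomorphism from $\HH$ to operators in $y$. By (D3), $AK_E=A^\vee K_E$. Checking on generators gives $\theta(A)^\vee=e^{\omega}A^\vee e^{-\omega}$. Therefore the functional $\nu=\mu\circ A^\vee$ satisfies
\[
c_0\,AZ_0(E)=\nu(K_E),\qquad\theta(A)Z(E)=\nu(e^{-\omega}K_E).
\]
It suffices to consider $E=\one-i\zeta/N$ with $\zeta\in\R^N$, because a holomorphic function on $\mathcal T$ is determined by its values there. Each right-hand side then has the form $\nu(\chi K(i\zeta,\cdot))$ with a positive function $\chi\in\mathcal R$. By (D3), the derivatives of order $m$ of $K(i\zeta,\cdot)$ are bounded by $|\zeta|^m$.

Suppose that one of the two expressions vanishes for all $\zeta$. Integrating in $\zeta$ and using (D4), we get $\nu(\chi\phi)=0$ for all Schwartz functions $\phi$. Thus $\nu$ vanishes on compactly supported functions, which are dense in $\mathcal R$. Hence $\nu=0$, and the other expression vanishes too.
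\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Let $\ell_n=\theta^{-1}(L_n)$, which is (\ref{Ln}) with $X$ replaced by $E$. On symmetric functions $T_i$ acts as $\partial_i$, so there
\begin{align}\label{free}
\ell_n=Z_0\,v_n\,Z_0^{-1},\qquad v_n=\sum_iE_i^{2n+1}\partial_i .
\end{align}
We have $v_n1=0$ and $[v_m,v_n]=2(n-m)v_{m+n}$. Now apply $\theta$ and Proposition \ref{transfer}.
\end{proof}

Dividing $z^n$ by $\prod_i(z-E_i^2)$ gives $v_n=\sum_{j<N}a_{nj}(E)v_j$, where $a_{nj}$ is a homogeneous symmetric polynomial of degree $2(n-j)$. Hence, on symmetric functions,
\begin{align}\label{CH}
L_n=\sum_{j=0}^{N-1}a_{nj}(X)L_j .
\end{align}

\section{Conserved Charges}\label{sect3}

Here we prove Theorem \ref{main} (ii). The operators $\xi_i=\theta^{-1}(\Xi_i)=E_iT_i+\frac12+k\sum_{j>i}s_{ij}$ are the Cherednik operators. They commute, and their symmetric polynomials commute with $S_N$ \cite{BF}. Put $\delta=(N-1,\dots,1,0)$ and $a_\delta=\prod_{i<j}(E_i-E_j)$. On symmetric functions their generating function is the Sekiguchi operator:
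\begin{align}\label{sek}
\prod_i(u+\xi_i)=\frac1{a_\delta}\sum_{w\in S_N}\sgn(w)E^{w\delta}\prod_i\Big(u+\frac12+k(w\delta)_i+E_i\partial_i\Big).
\end{align}
Indeed, both sides act on the Jack polynomial $P_\lambda^{(1/k)}$ by the scalar $\prod_i(u+\frac12+\lambda_i+k(N-i))$; see \cite{BF} and \cite[Ch.~VI]{Mac}.

We first identify the charges of the $\Phi^4$ model.

\begin{proposition}\label{gauge}
Let $W(y)=\frac\eta4y^2$ and $g=e^{-\frac N{2\eta}\sum_iE_i^2}\Delta(E)^k$. As differential operators on $E_1<\dots<E_N$,
\[
2gL_0g^{-1}=\sum_ih_i+\frac\eta N\sum_{i\ne j}\frac{k(k-1)}{(E_i-E_j)^2}.
\]
If $\beta=2$, then $g\,P(2\Xi)\,g^{-1}=P(h_1,\dots,h_N)$ for every symmetric polynomial $P$.
\end{proposition}

\begin{proof}
On symmetric functions,
\[
\sum_iT_i^2=\sum_i\partial_i^2+k\sum_{i\ne j}\frac{\partial_i-\partial_j}{E_i-E_j}
=\Delta^{-k}\Big(\sum_i\partial_i^2-\sum_{i\ne j}\frac{k(k-1)}{(E_i-E_j)^2}\Big)\Delta^k .
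\]
Also $\sum_i\xi_i=\Delta^{-k}\sum_i(E_i\partial_i+\frac12)\Delta^k$. Conjugation by the Gaussian factor sends $\partial_i$ to $\partial_i+\frac N\eta E_i$, and hence sends $2E_i\partial_i+1-\frac\eta N\partial_i^2$ to $h_i$. This proves the first formula.

For $k=1$, (\ref{sek}) gives $\Delta P(2\xi)\Delta^{-1}=P(2E_1\partial_1+1,\dots,2E_N\partial_N+1)$, while $\Delta\Omega\Delta^{-1}=\frac\eta{4N}\sum_i\partial_i^2$. So $\theta$ replaces $E_i$ by $E_i-\frac\eta{2N}\partial_i$ in this expression, and the second formula follows.
\end{proof}

The odd charges will be handled with the trigonometric case of an identity of Ruijsenaars \cite{Ru}. We include its short proof.

\begin{lemma}\label{ruij}
Let
\[
\psi(z)=\frac{(1-tz)(1-bz)}{(1-z)(1-tbz)},\qquad
R_r=\sum_{\substack{I\subset\{1,\dots,N\}\\|I|=r}}\ \prod_{i\in I,\,j\notin I}\psi(E_i/E_j).
\]
Then $R_r=R_{N-r}$ as rational functions of $t,b,E$.
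\end{lemma}

\begin{proof}
Take $t,b$ generic and $0<r<N$, and use induction on $N$. The difference $R_r-R_{N-r}$ is symmetric, so its possible simple poles at $E_i=E_j$ are absent. The pole at $E_2=tbE_1$ comes from the terms with $1\in I$, $2\notin I$. Since $\psi(1/(tbz))=\psi(z)$, at this pole we have $\psi(E_i/E_2)=\psi(E_1/E_i)$. The factors linking $1,2$ to the other indices thus multiply to $\prod_{i>2}\psi(E_1/E_i)$, independently of $I$. So the residue is a multiple of $R_{r-1}-R_{N-r-1}$ in the variables $E_3,\dots,E_N$, which is zero. The difference is therefore a polynomial of degree zero. Letting all $E_i/E_{i+1}\to\infty$ gives the value $\binom Nr-\binom N{N-r}=0$.
\end{proof}

\begin{proposition}\label{odd}
$e_r(\xi)Z_0=0$ for all odd $r$.
\end{proposition}

\begin{proof}
Write $E_i=e^{q_i}$ with distinct real $q_i$, and put $\rho=\delta-\frac{N-1}2\one$. Up to a constant,
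\[
Z_0=F\prod_iE_i^{-\frac12-\frac{k(N-1)}2},\qquad F=\prod_{i<j}\Big(\cosh\frac{q_i-q_j}2\Big)^{-k}.
\]
By (\ref{sek}) it suffices to show $D(-u)F=(-1)^ND(u)F$, where
\[
D(u)=\frac1{a_\delta}\sum_w\sgn(w)E^{w\delta}\prod_i\big(u+k(w\rho)_i+\partial_{q_i}\big).
\]
We deform $D(u)$ and $F$ as formal power series in a parameter $\epsilon$. Set $t=e^{k\epsilon}$ and $b=-e^{(1-k)\epsilon/2}$. Consider the Macdonald operator
\begin{align*}
M(z)&=\frac1{a_\delta}\sum_w\sgn(w)E^{w\delta}\prod_i\big(z\,t^{(w\rho)_i}e^{\epsilon\partial_{q_i}}-1\big)\\
&=\sum_I(-1)^{N-|I|}z^{|I|}\prod_{i\in I,\,j\notin I}\frac{tE_i-E_j}{t^{1/2}(E_i-E_j)}\ \prod_{i\in I}e^{\epsilon\partial_{q_i}}.
\end{align*}
The second line follows from the Vandermonde formula. The first line shows that $M(e^{\epsilon u})=\epsilon^ND(u)+O(\epsilon^{N+1})$. Next put
\[
\phi(q)=-\frac{\sinh(k\epsilon\partial_q/2)}{\sinh(\epsilon\partial_q/2)}\log\cosh\frac q2,\qquad
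F_\epsilon=\exp\sum_{i<j}\phi(q_i-q_j)=F+O(\epsilon^2).
\]
The quotient is a power series in $\epsilon^2\partial_q^2$, so $\phi$ is even in $q$. By construction,
\[
e^{\phi(q+\epsilon)-\phi(q)}
=\frac{\cosh\big(\frac q2+\frac{(1-k)\epsilon}4\big)}{\cosh\big(\frac q2+\frac{(1+k)\epsilon}4\big)}
=t^{1/2}\,\frac{1-be^q}{1-tbe^q}.
\]
Hence $M(z)F_\epsilon=\sum_r(-1)^{N-r}z^rR_rF_\epsilon$. Lemma \ref{ruij} now gives
\[
M(1/z)F_\epsilon=(-z)^{-N}M(z)F_\epsilon .
\]
Put $z=e^{\epsilon u}$ and compare the coefficients of $\epsilon^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
The identity $\prod_i\frac{1+u\nu_i}{1-u\nu_i}=\exp\big(2\sum_{r\text{ odd}}p_r(\nu)u^r/r\big)$ shows that the odd $p_r$ and the odd $e_r$ generate the same ideal. By Propositions \ref{transfer} and \ref{odd}, it remains to prove $P(\xi)Z_0\ne0$ when $P$ is a nonzero polynomial in $e_2,e_4,\dots,e_{2m}$, where $m=\lfloor N/2\rfloor$.

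Let $d$ be the degree of $P$ as a symmetric polynomial, and $P_d$ its top part. Evaluate at $(\nu_1,-\nu_1,\dots,\nu_m,-\nu_m)$, with a last coordinate $0$ if $N$ is odd. Then $e_{2j}$ becomes $(-1)^je_j(\nu_1^2,\dots,\nu_m^2)$. These are algebraically independent, so $P_d$ becomes a nonzero polynomial $\sum_{|n|=d}c_n\nu^n$.

By (\ref{sek}), $P(\xi)$ is a differential operator of order $d$ whose coefficients have poles only at $E_i=E_j$. Its principal part is that of $P_d(E_1\partial_1,\dots,E_N\partial_N)$. Consider the rational function $Z_0^{-1}P(\xi)Z_0$ at
\[
E_{2j-1}=a_j,\qquad E_{2j}=-a_j+\epsilon b_j\qquad(1\le j\le m),
\]
with $E_N=a_{m+1}$ if $N$ is odd. Here the $a_j$ are distinct and positive, and $b_j\ne0$. A pole $\epsilon^{-d}$ arises only when $d$ derivatives fall on the factors $(E_{2j-1}+E_{2j})^{-k}$. Its coefficient is
\[
(-1)^d\sum_{|n|=d}c_n\prod_{j=1}^mk(k+1)\cdots(k+n_j-1)\,(a_j/b_j)^{n_j}.
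\]
As $k>0$, this is nonzero for generic $b_j$.
\end{proof}

\section{From Differential Equations to Partition Function}\label{sect4}

We turn to Theorem \ref{main} (iii). Let $f$ be symmetric, holomorphic and polynomially bounded on $\mathcal T$, with $L_0f=L_1f=0$. For $s\ge1$ put
\[
f_s(E)=s^\gamma f(sE),\qquad\gamma=\frac N2+\frac{kN(N-1)}2 .
\]
Write $\sum_iW'(-T_i/N)T_i=-\sum_{j=1}^dc_jp_j(T)$, where $d=\deg W$. Then $L_0f=0$ reads
\begin{align}\label{flow}
\partial_sf_s=\sum_{j=1}^dc_js^{-j-1}p_j(T)f_s .
\end{align}
For $r\le1$, let $\|\cdot\|_r$ be the supremum norm on the polydisc $B_r=\{\max_i|E_i-1|<r\}\subset\mathcal T$. Cauchy's inequality and (\ref{divided}) give
\begin{align}\label{cauchy}
\|p_j(T)g\|_{r-\epsilon}\le C\epsilon^{-j}\|g\|_r\qquad(1\le j\le d,\ 0<\epsilon<r).
\end{align}

\begin{lemma}\label{limit}
As $s\to\infty$, $f_s$ converges locally uniformly on $B_1$ to a multiple $c(f)Z_0$ of $Z_0$.
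\end{lemma}

\begin{proof}
Suppose that $\|f_s\|_r=O(s^a)$ for all $r<1$. By (\ref{flow}) and (\ref{cauchy}), $\|\partial_sf_s\|_r=O(s^{a-2})$ for all $r<1$. If $a>1$, integration improves $a$ to $a-1$. Starting from a large half-integer, we reach $a=\frac12$. Then $\partial_sf_s$ is integrable, so $f_s$ has a holomorphic limit $f_\infty$.

After rescaling, $L_nf=0$ becomes $(\ell_n+s^{-1}A_n)f_s=0$, where $A_n$ is a polynomial in $s^{-1}$ with coefficients in $\HH$. Hence $\ell_0f_\infty=\ell_1f_\infty=0$. By (\ref{free}), the function $g=f_\infty/Z_0$ satisfies
\[
(v_1-v_0)g=\sum_iE_i(E_i+1)(E_i-1)\partial_ig=0 .
\]
This vector field vanishes at $\one$, with linear part $2\sum_i(E_i-1)\partial_i$. If $g-g(\one)$ had a lowest nonzero Taylor component $g_m$ at $\one$, of degree $m\geq1$, we would get $2mg_m=0$. So $g$ is constant.
\end{proof}

\begin{lemma}\label{zero}
If $c(f)=0$, then $f=0$.
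\end{lemma}

\begin{proof}
We iterate on shrinking polydiscs, as in Ovsyannikov's method. Put $M=\sup_{s\ge1}\|f_s\|_{1/2}<\infty$. Let $n\ge1$ be an integer and $s\ge n$. Integrating (\ref{flow}) from $s$ to $\infty$ and using (\ref{cauchy}) gives
\[
\|f_s\|_{r-\frac1{4n}}\le C_1n\int_s^\infty\|f_\sigma\|_r\frac{d\sigma}{\sigma^2}\qquad\Big(\frac14<r\le\frac12\Big),
\]
with $C_1$ independent of $n,s,r$. After $n$ steps, $\|f_s\|_{1/4}\le M(C_1n/s)^n/n!$. Taking $n=\lfloor s\rfloor$, we see that $\|f_s\|_{1/4}$ decays faster than every exponential.

Fix a real point $E\in B_{1/4}$. For large $m$, the function $\varphi(z)=(1+z)^{-m}f((1+z)E)$ is holomorphic and bounded on $\mathrm{Re}\,z\ge0$. For each $a>0$, the function $e^{az}\varphi(z)$ is of exponential type and is bounded on the imaginary axis and on the positive real axis. The Phragm\'en-Lindel\"of principle in the two quadrants shows that it is bounded. The same principle in the half-plane then gives $|e^{az}\varphi(z)|\le\sup|\varphi|$. Letting $a\to\infty$ yields $\varphi=0$. So $f$ vanishes on an open subset of $\R^N$, and hence on $\mathcal T$.
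\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
By the two lemmas, $f\mapsto c(f)$ is an injective linear functional on the space of solutions. This space contains $Z\ne0$, so it is spanned by $Z$.

For $N\ge2$, consider the functions $e_2(\Xi)^mZ$ with $m\ge0$. They are symmetric, holomorphic and polynomially bounded on $\mathcal T$. They satisfy all the equations in (ii) because the charges commute, and they are linearly independent by (ii).
\end{proof}

\section{Solution Space of $\Phi^4$ Model}\label{sect5}

This section proves Theorem \ref{main} (iv). Put $\kappa=\eta/(2N)$ and $Y_i=-\kappa T_i$, so that $X_i=E_i+Y_i$. By a \emph{solution} we mean a symmetric function or formal power series annihilated by $L_0,L_1,L_2$. Since $[L_1,L_n]=2(n-1)L_{n+1}$, it is annihilated by all $L_n$.

Let $\Lambda$ be the ring of symmetric polynomials in $y_1,\dots,y_N$, and grade $\Lambda[t]$ by total degree. For $P\in\Lambda[t]$ and symmetric $f$, set
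\[
\langle P,f\rangle_t=\big(P(t,Y)f\big)(t\one).
\]
The $T_i$ commute with translations along $\one$. So by (D2), for fixed $t$ this pairing identifies the symmetric formal power series at $t\one$ with the dual space of $\Lambda$.

For $A\in\HH$ commuting with $S_N$, define $P*A\in\Lambda[t]$ as follows. Expand $P(t,Y)A$ in the basis $E^aY^bw$, replace each basis element by $t^{|a|}y^b$, and symmetrize in $y$. Then
\[
\langle P,Af\rangle_t=\langle P*A,f\rangle_t .
\]
It follows that $*$ is a right action, and that it depends only on how $A$ acts on symmetric functions. The commutators in (D1) lower the total degree in $E,Y$. Hence, for homogeneous $P$,
\begin{align}\label{symbol}
P*L_n=-\kappa^{-1}P\sigma_n+(\text{lower degree}),\qquad\sigma_n=\sum_iy_i(t+y_i)^{2n+1}.
\end{align}

At $t=0$ we have $\sigma_n=p_{2n+2}$. The only common zero of $p_2,p_4,\dots,p_{2N}$ is $y=0$. So they form a regular sequence in the polynomial ring $\Lambda$. If $\mathcal I$ is the ideal they generate, then $\Lambda/\mathcal I$ has Hilbert series $\prod_{j=1}^N\frac{1-z^{2j}}{1-z^j}$ and dimension $2^N$. Choose homogeneous $b_\alpha\in\Lambda$, of degrees $d_\alpha$, that represent a basis. Since $t,\sigma_0,\dots,\sigma_{N-1}$ is a homogeneous system of parameters, the $b_\alpha$ also form a basis of $\Lambda[t]$ over $\C[t,\sigma_0,\dots,\sigma_{N-1}]$. By (\ref{symbol}) and induction on the degree, every $P\in\Lambda[t]$ can be written as
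\begin{align}\label{reduce}
P=\sum_\alpha a_\alpha(t)b_\alpha+\sum_{n<N}P_n*L_n,\qquad\deg a_\alpha\le\deg P-d_\alpha .
\end{align}
In this construction, the parts of degree $\deg P$ of $P$ and of $\sum_\alpha a_\alpha b_\alpha$ agree modulo $\sigma_0,\dots,\sigma_{N-1}$.

\begin{lemma}\label{formal}
A formal solution $f$ at $t\one$ is determined by the $2^N$ numbers $\langle b_\alpha,f\rangle_t$. For $t=0$ these numbers can be prescribed arbitrarily.
\end{lemma}

\begin{proof}
The first statement follows from (\ref{reduce}). Now set $t=0$. Let $U_D$ be the span of all $P*L_n$ with $P\in\Lambda$ and $\deg P+2n+2\le D$. By (\ref{CH}), those with $n<N$ suffice. Formal solutions correspond to linear functionals on $\Lambda/U$, where $U=\bigcup_DU_D$.

We claim that an element $u\in U_D$ of degree less than $D$ lies in $U_{D-1}$. Modulo $U_{D-1}$, write $u=\sum_{n<N}P_n*L_n$ with $P_n$ homogeneous of degree $D-2n-2$. Then $\sum_nP_np_{2n+2}=0$. By regularity, $P_n=\sum_mG_{mn}p_{2m+2}$ with $G_{mn}=-G_{nm}$ homogeneous of degree $D-2m-2n-4$. So, modulo $U_{D-1}$,
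\[
u\equiv-\kappa\sum_{m,n}G_{mn}*(L_mL_n)=-2\kappa\sum_{m<n}(n-m)\,G_{mn}*L_{m+n}\in U_{D-2}.
\]
This proves the claim. Consequently the top part of every element of $U$ lies in $\mathcal I$. The $b_\alpha$ are therefore linearly independent modulo $U$.
\end{proof}

\begin{lemma}\label{entire}
Every formal solution at $0$ converges to an entire function, and $|f(E)|\le Ce^{C|E|^2}$ on $\C^N$ for some $C$.
\end{lemma}

\begin{proof}
We use the norm from (D2). Since $\sum_iE_iT_i=\sum_iE_i\partial_i+k\sum_{i<j}(1-s_{ij})$, a homogeneous polynomial $g$ of degree $m$ satisfies
\[
m\|g\|^2\le\sum_i\|T_ig\|^2\le(m+kN^2)\|g\|^2 .
\]
Thus $T_i$ and its adjoint $E_i$ have norm $O(\sqrt{m+1})$ in degree $m$. Choose $M\ge2N$ such that all monomials of degree $M$ lie in the ideal of $\C[y]$ generated by $p_2,\dots,p_{2N}$. Let $f=\sum_mf_m$ be the expansion into homogeneous parts. For $m\ge2M$, with constants independent of $m$,
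\[
\|f_m\|\le C_1m^{-M/2}\max_{|b|=M}\|T^bf_m\|\le C_2\sum_{n<N}m^{-n-1}\|p_{2n+2}(T)f_m\| .
\]
The operator $L_n$ is a nonzero multiple of $p_{2n+2}(T)$ plus a combination of words of length at most $2n+2$ in the $E_i,T_i$, each of which lowers the degree by at most $2n$. The component of degree $m-2n-2$ of $L_nf=0$ therefore gives
\[
\|p_{2n+2}(T)f_m\|\le C_3m^{n+1}\max_{j<m}\|f_j\| .
\]
Hence $\|f_m\|\le C_4R^m$ for some $R>0$. By the reproducing property, and since every $K_m(E,\bar E)$ is nonnegative,
\[
|f_m(E)|\le\|f_m\|\,K_m(E,\bar E)^{1/2}\le C_4\,2^{-m}K(2RE,2R\bar E)^{1/2}.
\]
Now sum over $m$ and use the bound in (D3).
\end{proof}

\begin{lemma}\label{ray}
The entire solutions $f$ for which all $\langle b_\alpha,f\rangle_t$ grow at most polynomially as $t\to+\infty$ form a space of dimension at most one.
\end{lemma}

\begin{proof}
Since $\sum_iT_i=\sum_i\partial_i$, we have $\frac d{dt}\langle b_\alpha,f\rangle_t=\kappa^{-1}\langle-p_1b_\alpha,f\rangle_t$. Put $V_\alpha=t^{-d_\alpha}\langle b_\alpha,f\rangle_t$ and $\tau=t^2/(2\kappa)$. By (\ref{reduce}), $V$ satisfies a linear system, independent of $f$, of the form
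\[
\frac{dV}{d\tau}=\big(A+O(\tau^{-1/2})\big)V .
\]
Here $A$ is the transposed matrix of multiplication by $-p_1$ in the algebra
\[
\mathcal Q=\Lambda[t]/(t-1,\sigma_0,\dots,\sigma_{N-1}).
\]
We show that $0$ is an algebraically simple eigenvalue of $A$, and that all other eigenvalues are real and at least $1$.

The eigenvalues are the values of $-p_1$ at the common zeros of $\sigma_0,\dots,\sigma_{N-1}$ for $t=1$. With $z_i=1+y_i$, these zeros satisfy $\sum_iz_i(z_i-1)(z_i^2)^n=0$ for $0\le n<N$. Group the indices by the value of $z_i^2$. By the Vandermonde formula, $\sum z_i(z_i-1)=0$ within each group. If a group has $r$ entries $a\ne0$ and $s$ entries $-a$, then $a=\frac{r-s}{r+s}$. Its contribution to $-p_1=\sum_i(1-z_i)$ is $\frac{4rs}{r+s}$. This is at least $2$ unless $rs=0$, in which case all its entries are $1$. A group with $z_i=0$ contributes its size. So $-p_1\ge1$ except at $y=0$.

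To find the multiplicity at $y=0$, take the linear combinations
\[
\sum_iy_i(1+y_i)\big((1+y_i)^2-1\big)^n=2^np_{n+1}+(\text{higher power sums}),\qquad0\le n<N,
\]
of the $\sigma_n$. They span $\mathfrak m/\mathfrak m^2$, where $\mathfrak m=(p_1,\dots,p_N)\subset\Lambda$. So the local algebra of $\mathcal Q$ at $y=0$ is $\C$, as required.

Split $V=V^0+V^+$ according to the zero and the positive eigenvalues. Choose a Hermitian product for which this splitting is orthogonal and $\mathrm{Re}(V^+,AV^+)\ge\frac12|V^+|^2$. Put $Q=|V^+|^2-|V^0|^2$. Then $dQ/d\tau\ge|V^+|^2-O(\tau^{-1/2})|V|^2$. So there is $\tau_0$, independent of $f$, such that $dQ/d\tau\ge Q/2$ whenever $\tau\ge\tau_0$ and $Q>0$. If $f\ne0$ and $V^0(\tau_0)=0$, then $Q(\tau_0)>0$ by Lemma \ref{formal}, and $Q$ grows exponentially in $\tau$. Hence $f\mapsto V^0(\tau_0)$ embeds the space in question into a line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iv)]
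Lemma \ref{formal} at $t=1$ bounds the dimension by $2^N$. Lemma \ref{formal} at $t=0$ and Lemma \ref{entire} provide $2^N$ independent entire solutions. This proves the first two statements.

For the last statement we use the Dunkl heat kernel to pass from bounds on $f$ to bounds on derivatives. For large $\lambda$ and any solution $f$, define
\[
\tilde f(E)=\int_{\R^N}G(E,z)f(z)|\Delta(z)|^\beta dz,\qquad G(E,z)=e^{-\lambda\sum_i(E_i^2+z_i^2)}K(2\lambda E,z).
\]
By Lemma \ref{entire} and Cauchy's inequality, one $\lambda$ makes $e^{-\lambda|z|^2/2}f(z)$ a Schwartz function for all solutions $f$. Then $\tilde f$ is entire and symmetric. Taking $E$ imaginary and using (D4), we see that $f\mapsto\tilde f$ is injective.

We have $T_i^EG=2\lambda(z_i-E_i)G=-T_i^zG$. By (D4), the transform therefore commutes with $T_i$ and carries $E_i$ into $E_i+T_i/(2\lambda)$. So $\tilde f$ is a solution for the coupling $\tilde\kappa=\kappa-1/(2\lambda)$, which is positive for large $\lambda$.

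Now suppose that $f$ has polynomial growth on $(0,\infty)^N$. As $G(t\one,z)=e^{-\lambda|z-t\one|^2}$, for each $P\in\Lambda$ there is a polynomial $\hat P$ such that
\[
(P(T)\tilde f)(t\one)=\int_{\R^N}\hat P(z-t\one)\,e^{-\lambda|z-t\one|^2}f(z)|\Delta(z)|^\beta dz .
\]
The integral over $(0,\infty)^N$ grows at most polynomially in $t>0$. On the complement, $|z-t\one|\ge t$, so $|z|\le(1+\sqrt N)|z-t\one|$. By Lemma \ref{entire}, that part is bounded if $\lambda$ was chosen large enough. Lemma \ref{ray} for the coupling $\tilde\kappa$ now shows that such $f$ form a space of dimension at most one. It contains $Z$.
\end{proof}

\section{Discussions and Remarks}\label{sect6}

For $N=1$ we have $L_n=X_1^{2n}L_0$. In the $\Phi^4$ model the system then reduces to the Weber equation $y''=u^2y$ considered in \cite{GS}. It has two independent solutions, and the partition function corresponds to the one that decays as $u\to+\infty$. Theorem \ref{main} (iv) extends this description to all $N$ and $\beta$.

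A state annihilated by all odd charges is called an integrable boundary state \cite{GZ,PPV}. Theorem \ref{main} (ii) says that the $\Phi^4$ model gives such a state of the Calogero-Moser system. A charge annihilates it exactly when the corresponding polynomial vanishes on all paired spectra $(\nu_1,-\nu_1,\nu_2,-\nu_2,\dots)$. Selection rules of a similar kind are known for integrals of Macdonald polynomials \cite{RV}.

As a cross check, we compare $L_1Z=0$ at $E=0$ with the usual loop equations. Take $\beta=2$ and $\eta=2N$, and rescale $\Phi$ so that $S=\Tr(E\Phi^2+\frac12\Phi^4)$. Put $t_j=\Tr\Phi^j$. Reordering $L_1$ by (D1), we find that the constraint reads
\[
\big\langle-t_8+3Nt_4+\tfrac12t_2^2-N^3+\tfrac N2\big\rangle=0 .
\]
This indeed follows by eliminating $\langle t_1t_3\rangle$ from the loop equations for normalized expectation values,
\[
2\langle t_4\rangle=N^2,\qquad2\langle t_1t_3\rangle=N,\qquad2\langle t_8\rangle=\langle2Nt_4+2t_1t_3+t_2^2\rangle .
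\]

Potentials with odd powers of $\Phi$ are not covered, since Proposition \ref{transfer} needs the interaction to be a function of $\Phi^2$. We also do not know whether $L_2$ can be omitted from the last statement of Theorem \ref{main} (iv), where growth is restricted only for real $E$.

\appendix

\section{Appendix : Gaussian Integral for General $\beta$}\label{appA}

We prove Lemma \ref{gauss} using the recursion for Bessel functions \cite{GK,OO,Am}. Let $u\in\R^n$ and $u_{n+1}\in\R$, and let $y\in\R^{n+1}$ have distinct entries. Then, for all $k>0$,
\begin{align}\label{branch}
J_{n+1}\big((u,u_{n+1}),y\big)=\frac{\Gamma((n+1)k)}{\Gamma(k)^{n+1}}\int e^{u_{n+1}\sum_jq_jy_j}J_n(u,y')\prod_{j=1}^{n+1}q_j^{k-1}\,dq .
\end{align}
The integral runs over $q_j>0$ with $\sum_jq_j=1$, and $dq=dq_1\cdots dq_n$. The entries of $y'\in\R^n$ are the zeros of $\sum_jq_j/(z-y_j)$. The formula is often written in the variables $y'$, which interlace $y$; then $dq=|\Delta(y')/\Delta(y)|\,dy'$ and $\sum_jq_jy_j=\sum_jy_j-\sum_iy_i'$.

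For $y,w\in[0,\infty)^n$, let $y\oplus w$ denote the spectrum of $\mathrm{diag}(y)+vv^T$, where $v_i=\sqrt{w_i}$. Put $|w|=\sum_iw_i$. The next lemma is the Bessel transform of a rank-one Wishart perturbation (compare \cite{FR}).

\begin{lemma}\label{rankone}
If $u\in(0,\infty)^n$ and $y\in[0,\infty)^n$ each have distinct entries, then
\[
\int_{(0,\infty)^n}J_n(-u,y\oplus w)\prod_iw_i^{k-1}\,dw=\Gamma(k)^n\prod_iu_i^{-k}\;J_n(-u,y).
\]
\end{lemma}

\begin{proof}
Apply (\ref{branch}) to both sides of
\[
J_{n+1}\big(-(u,0),(y,L)\big)=J_{n+1}\big(-(y,L),(u,0)\big).
\]
Substitute $q_i=w_i/L$ for $i\le n$, multiply by $L^{nk}$, and let $L\to\infty$.

On the left the integrand is $J_n(-u,y')$. Here $y'$ tends to the zeros of $1-\sum_iw_i/(z-y_i)$, that is, to $y\oplus w$. Also $\sum_iy_i'\ge|w|$. On the right the integrand is $e^{-\sum_iu_iw_i}J_n(-y,u')$, and $u'\to u$. By (\ref{Kbound}), both integrands are bounded by $e^{-c|w|}$, where $c=\min_iu_i$. So the region $|w|>L/2$ contributes $O(L^{nk}e^{-cL/2})$. On the rest, the factor $q_{n+1}^{k-1}$ is at most $2$ and tends to $1$. Dominated convergence gives the claim.
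\end{proof}

\begin{proof}[Proof of Lemma \ref{gauss}]
Put $G_n(u)=\int_{x_1<\dots<x_n}J_n(-u,x^2)|\Delta(x)|^\beta dx$. By analyticity we may assume that all $u_i$ are positive and distinct. Insert (\ref{branch}), with $y=x^2$, into $G_{n+1}(u,u_{n+1})$.

We use the Dixon-Anderson change of variables; see \cite{FR}. Interlacing pairs $(x,x')\in\R^{n+1}\times\R^n$ correspond bijectively to pairs $(x,q)$, and to triples $(x',w,a)$ with $w_i>0$ and $a\in\R$, through
\[
\frac{\prod_i(z-x_i')}{\prod_j(z-x_j)}=\sum_j\frac{q_j}{z-x_j}=\Big(z-a-\sum_i\frac{w_i}{z-x_i'}\Big)^{-1}.
\]
Let $\Pi=\prod_{i,j}|x_i'-x_j|$. Taking residues gives $\prod_jq_j=\Pi/\Delta(x)^2$ and $\prod_iw_i=\Pi/\Delta(x')^2$. Cauchy's determinant gives $dq=|\Delta(x')/\Delta(x)|\,dx'$ at fixed $x$, and $dw\,da=|\Delta(x)/\Delta(x')|\,dx$ at fixed $x'$. Hence
\[
|\Delta(x)|^\beta\prod_jq_j^{k-1}\,dx\,dq=|\Delta(x')|^\beta\prod_iw_i^{k-1}\,dx'\,dw\,da .
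\]
The matrix
\[
M=\begin{pmatrix}\mathrm{diag}(x')&v\\v^T&a\end{pmatrix},\qquad v_i=\sqrt{w_i},
\]
has eigenvalues $x_j$, and the squared last components of its unit eigenvectors are the $q_j$. So $\sum_jq_jx_j^2=(M^2)_{n+1,n+1}=a^2+|w|$. Likewise, the zeros of $\sum_jq_j/(z-x_j^2)$ are the eigenvalues of the upper $n\times n$ block of $M^2$, namely $x'^2\oplus w$. The integrand is therefore
\[
e^{-u_{n+1}(a^2+|w|)}J_n(-u,x'^2\oplus w)
=e^{-u_{n+1}(a^2-\sum_ix_i'^2)}J_n(-u-u_{n+1}\one,\,x'^2\oplus w),
\]
where we used (\ref{Kbound}). It is positive, so we may integrate over $a$ and $w$ first. Lemma \ref{rankone} and (\ref{Kbound}) give
\[
G_{n+1}(u,u_{n+1})=c\;u_{n+1}^{-1/2}\prod_{i=1}^n(u_i+u_{n+1})^{-k}\,G_n(u)
\]
with a constant $c>0$. Since $G_1(u)=\sqrt{\pi/u}$, the lemma follows by induction.
\end{proof}

\end{document}
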